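\documentclass[reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{probA}{Problem A}
\newtheorem*{probB}{Problem B}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\title{Holonomic solutions of polynomial recurrences and of polynomial differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the P-recursive sequences which can be generated by iterating a polynomial map. They are those which satisfy a linear recurrence with polynomial coefficients and leading coefficient $1$, and a finite test on the minimal recurrence detects them. Over $\mathbb{Q}$, such a sequence of order $r$ either satisfies a linear recurrence with constant coefficients or grows at least like $n!^{1/r}$. We also determine the D-finite power series, in any number of variables, which solve a polynomial differential system. As a consequence, Jacobi's theta series and the generating series of partitions solve no such system.
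\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two extensions of linear recurrences}

Let $K$ be a field of characteristic zero. A sequence $A:\mathbb{N}\to K$ is \emph{C-finite} if it satisfies a linear recurrence with constant coefficients. This notion has two classical extensions.

The first one keeps linearity and lets the coefficients vary. Following Stanley \cite{Stanley}, one calls $A$ \emph{P-recursive}, or holonomic, if there are polynomials $P_0,\dots,P_r$, not all zero, such that
\begin{equation}\label{Prec}
P_r(n)A(n+r)+\cdots+P_1(n)A(n+1)+P_0(n)A(n)=0
\end{equation}
for all large $n$. The second one keeps constant coefficients and gives up linearity. One calls $A$ \emph{polynomial recursive} if there are sequences $u_1=A,u_2,\dots,u_d$ and polynomials $F_1,\dots,F_d$ over $K$ such that
\begin{equation}\label{Polyrec}
u_i(n+1)=F_i\big(u_1(n),\dots,u_d(n)\big),\qquad(1\leq i\leq d,\ n\geq 0).
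\end{equation}
These sequences are the coordinates of the orbits of polynomial maps. They are also the outputs of polynomial automata over a one-letter alphabet (see \cite{CMPPS}).

The sequence $n!$ belongs to both classes. So does every \emph{monic} sequence, by which we mean a sequence satisfying a relation
\begin{equation}\label{Monic}
A(n+t)=Q_{t-1}(n)A(n+t-1)+\cdots+Q_0(n)A(n),\qquad(n\geq 0),
\end{equation}
with polynomials $Q_i$. Indeed, the sequences $A(n),\dots,A(n+t-1)$ and $n$ then satisfy a system of the form \eqref{Polyrec}. Automata built on such recurrences are studied in \cite{BCSW}. A relation \eqref{Monic} which holds only for large $n$ yields, after a shift of $n$, one of higher order which holds for all $n$.

\subsection{Two intersection problems}

Cadilhac, Mazowiecki, Paperman, Pilipczuk and S\'enizergues proved in \cite{CMPPS} that neither class contains the other: $2^{2^n}$ is not P-recursive, and the Catalan numbers are not polynomial recursive. This leaves the following question.

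\begin{probA}
Which P-recursive sequences are polynomial recursive?
\end{probA}

Two necessary conditions are given in \cite{CMPPS}. Firstly, a fixed number of consecutive terms of a polynomial recursive sequence satisfy an algebraic relation. This says nothing about Problem~A, because it remains true when the $F_i$ are rational functions, and rational systems generate all P-recursive sequences (see \cite{BellSun}, \cite{CDMP}, \cite{TW}). Secondly, a polynomial recursive sequence of integers is ultimately periodic modulo every large prime. This excludes the Catalan numbers, by a theorem of Alter and Kubota \cite{AK}. But it requires a separate study of each sequence modulo primes, and it gives no information on a sequence such as $(3n)!/(2n)!$, which is ultimately zero modulo every integer. To our knowledge, Problem~A has not been solved even for recurrences of order one.
\medskip

There is a parallel question for power series in $\mathbf{z}=(z_1,\dots,z_m)$. A series $f$ in $K[[\mathbf{z}]]$ is \emph{D-finite} if its partial derivatives span a finite-dimensional space over $K(\mathbf{z})$. It is \emph{constructible differentially finite}, or CDF, if there are series $y_1=f,y_2,\dots,y_d$ and polynomials $F_{i,j}$ over $K$ such that
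$$
\frac{\partial y_j}{\partial z_i}=F_{i,j}(y_1,\dots,y_d),\qquad(1\leq i\leq m,\ 1\leq j\leq d).
$$
Equivalently, $f$ lies in a finitely generated subalgebra of $K[[\mathbf{z}]]$ which is stable under the partial derivations. This class was introduced by Bergeron and Reutenauer \cite{BR} in one variable, and by Bergeron and Sattler \cite{BS} in general. For $K=\mathbb{C}$, it consists of the germs at the origin of Noetherian functions (see \cite{GK}). Again neither class contains the other, as $\tan z$ and $\sum n!z^n$ show.

\begin{probB}
Which D-finite power series are CDF?
\end{probB}

A CDF series $\sum a_nz^n/n!$ with rational coefficients converges near $0$, satisfies an algebraic differential equation, and only finitely many primes divide the denominators of the $a_n$. Every convergent D-finite series with integer coefficients has these three properties, so they do not settle the case of a series such as $\sum\binom{2n}{n}^2z^n$.
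\medskip

In this article we solve both problems. The answers are Theorems \ref{theo main} and \ref{theo CDF} in Section \ref{section main}.

\subsection{Notations}\label{section notations}

We write $\overline{K}$ for an algebraic closure of $K$, $v_p$ for the $p$-adic valuation, $\theta$ for $z\frac{d}{dz}$, and $f_A(z)$ for $\sum_{n\geq 0}A(n)z^n$. The shift $\sigma$ is defined by $(\sigma A)(n):=A(n+1)$.
\medskip

Let $\mathcal{S}$ be the ring of $K$-valued sequences modulo those which are ultimately zero. Sending $s$ to the sequence $(n)_{n\geq 0}$ makes $\mathcal{S}$ an algebra over $K(s)$. The shift is an automorphism of $\mathcal{S}$, and $\sigma(s)=s+1$.

Let $A$ be a P-recursive sequence which is not ultimately zero. Its \emph{order} $r\geq 1$ is the dimension of the $K(s)$-subspace of $\mathcal{S}$ spanned by the $\sigma^kA$, $k\geq 0$. A basis of this space is given by the entries of the column
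$$
V:=(A,\sigma A,\dots,\sigma^{r-1}A)^{T}.
$$
The \emph{minimal recurrence} of $A$ is the relation \eqref{Prec} of order $r$ with $P_0,\dots,P_r$ coprime. It is unique up to a constant factor, and $P_0P_r\neq 0$. For every $k\geq 0$, we define the row vector $\rho_k$ in $K(s)^r$ by
$$
\sigma^kA=\rho_kV.
$$
Thus $\rho_0,\dots,\rho_{r-1}$ is the canonical basis, and the next vectors are computed from
$$
P_r(s+k)\rho_{k+r}+\cdots+P_0(s+k)\rho_k=0.
$$

Let $\Sigma$ be the set of roots of $P_0P_r$ in $\overline{K}$. We say that $\alpha$ in $\Sigma$ is \emph{initial} if none of $\alpha-1,\alpha-2,\dots$ lies in $\Sigma$. We write $\delta$ for the largest integer which is a difference of two elements of $\Sigma$, with $\delta:=0$ if $\Sigma$ is empty.
\medskip

Finally, $\mathcal{H}$ denotes the ring of the series in $K[[\mathbf{z}]]$ which are algebraic over $K(\mathbf{z})$, and $\mathcal{E}$ denotes its field of fractions. If $m=1$ and $f$ is D-finite, then $\mathcal{L}_f$ denotes the monic linear differential operator of least order, with coefficients in $\mathcal{E}$, which annihilates $f$.

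\subsection{Main results}\label{section main}

Ultimately zero sequences are monic, so the following theorem answers Problem~A.

\begin{theo}\label{theo main}
Let $A$ be a P-recursive sequence of order $r\geq 1$. The following assertions are equivalent.
\begin{enumerate}
\item Some finitely generated $K$-algebra of sequences contains $\sigma^kA$ for all $k\geq 0$.
\item $A$ is polynomial recursive.
\item $A$ is monic.
\item None of the vectors $\rho_r,\dots,\rho_{r+\delta}$ has a pole at an initial element of $\Sigma$.
\end{enumerate}
\end{theo}

Assertion $(4)$ is a finite computation on the minimal recurrence. Its equivalence with $(3)$ belongs to the theory of apparent singularities of Abramov, Barkatou and van Hoeij \cite{ABH}, \cite{AH}, and we include a short proof of what we use. The new point is that $(1)$ implies these assertions. In other words, nonlinear auxiliary sequences produce no P-recursive sequence beyond the monic ones.

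\begin{Remark}
Assertion $(1)$ holds whenever $A(n)=\varphi(F^n(x))$, where $F$ is an endomorphism of any algebraic variety $X$ over $K$, $x$ is in $X(K)$ and $\varphi$ is a regular function. Indeed, cover $X$ by finitely many affine open sets $U_i$, and split $\mathbb{N}$ into sets $N_i$ such that $F^n(x)\in U_i$ for $n$ in $N_i$. Consider the sequences equal to $g(F^n(x))$ on $N_i$ and to $0$ elsewhere, where $g$ is $1$ or one of finitely many generators of the algebra of $U_i$. They generate an algebra which contains every $\sigma^kA$. Hence Theorem \ref{theo main} also covers these dynamical systems.
\end{Remark}

Our next result extends the theorem on Catalan numbers to all equations with a regular singularity at the origin.

\begin{theo}\label{theo Fuchs}
Let $A$ be a polynomial recursive sequence. Assume that $f_A$ is annihilated by an operator
\begin{equation}\label{Fuchs}
Q_0(\theta)+zQ_1(\theta)+\cdots+z^qQ_q(\theta),
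\end{equation}
where the $Q_i$ are polynomials over $K$ with $Q_0\neq 0$ and $\deg Q_i\leq\deg Q_0$ for all $i$. Then $A$ is C-finite.
\end{theo}

The condition on \eqref{Fuchs} means that $0$ is an ordinary or a regular singular point. It holds for algebraic series, for diagonals of rational functions \cite{Christol}, and for $G$-functions by the theorems of the Chudnovskys and Katz (see \cite{DGS}). Hence the coefficients of such a series are polynomial recursive only if the series is rational.
\medskip

Over $\mathbb{Q}$, the hypothesis on the operator can be replaced by one on the size of the terms.

\begin{theo}\label{theo growth}
Let $A:\mathbb{N}\to\mathbb{Q}$ be polynomial recursive, P-recursive of order $r$, and not C-finite. Then
$$
\limsup_{n\to\infty}\frac{\log|A(n)|}{n\log n}\geq\frac{1}{r}.
$$
For every $r\geq 1$, equality holds for some such sequence.
\end{theo}

We do not know whether every polynomial recursive sequence of integers with at most exponential growth is C-finite.
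\medskip

The answer to Problem~B is not the literal translation of Theorem \ref{theo main}. For instance, the series $(1-\sqrt{1-4z})/(2z)$ is CDF, but its conjugate has a pole at $0$. So every linear differential equation over $K(z)$ which it satisfies is singular at $0$. The next theorem shows that algebraic functions account for all examples of this kind.

\begin{theo}\label{theo CDF}
Let $f$ be in $K[[z_1,\dots,z_m]]$. The following assertions are equivalent.
\begin{enumerate}
\item $f$ is D-finite and CDF.
\item There are a column $Y$ of power series with first entry $f$, and square matrices $G_1,\dots,G_m$ with entries in $\mathcal{H}$, such that $\partial Y/\partial z_i=G_iY$ for all $i$.
\end{enumerate}
If $m=1$, then they are also equivalent to the following one.
\begin{enumerate}
\item[(3)] $f$ is D-finite, and the solutions of $\mathcal{L}_f$ in $K[[z]]$ form a $K$-vector space whose dimension is the order of $\mathcal{L}_f$.
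\end{enumerate}
\end{theo}

The class of CDF series is invariant under changes of variable which are themselves CDF. For this reason, Theorem \ref{theo CDF} also applies to some series which are not D-finite.

\begin{coro}\label{coro modular}
None of the series
$$
\sum_{n\geq 0}\binom{2n}{n}^2z^n,\qquad\sum_{n\in\mathbb{Z}}q^{n^2}\qquad\textup{and}\qquad\prod_{n\geq 1}\frac{1}{1-q^n}
$$
is CDF over $\mathbb{C}$.
\end{coro}

All three series converge near $0$, have integer coefficients and satisfy algebraic differential equations. So they meet the necessary conditions recalled after Problem~B.

\subsection{Auxiliary results}

Theorems \ref{theo main} and \ref{theo CDF} come from a control of denominators in finitely generated algebras. Let $B$ be a Noetherian domain with field of fractions $E$. Let $R$ be a finitely generated $B$-subalgebra of a commutative $E$-algebra, and let $f_1,\dots,f_r$ be elements of $R$ which are linearly independent over $E$. We set
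\begin{equation}\label{def N}
\mathcal{N}:=\big\{(c_1,\dots,c_r)\in E^r\,:\,c_1f_1+\cdots+c_rf_r\in R\big\}.
\end{equation}
The first proposition locates the poles of the elements of $\mathcal{N}$, and the second one bounds their orders.

\begin{propo}\label{propo poles}
There is a nonzero $D$ in $B$ such that $\mathcal{N}\subset B[1/D]^r$.
\end{propo}

\begin{propo}\label{propo orders}
Assume in addition that:
\begin{itemize}
\item[$(a)$] $B$ is a discrete valuation ring of characteristic zero, with uniformizer $\pi$;
\item[$(b)$] $R$ is a domain, and $E$ is algebraically closed in $\Frac R$;
\item[$(c)$] $\pi$ is not invertible in $R$.
\end{itemize}
Then there is an integer $e\geq 0$ such that $\pi^e\mathcal{N}\subset B^r$.
\end{propo}

Theorem \ref{theo growth} relies on the following lower bounds for $p$-adic valuations. They apply in particular to every sequence of integers satisfying \eqref{Monic} with $Q_i\in\mathbb{Z}[s]$, with $r=t$.

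\begin{propo}\label{propo Hankel}
Let $M$ be an $r\times r$ matrix over $\mathbb{Z}[s]$, $c$ a row in $\mathbb{Z}[s]^r$ and $w$ a column in $\mathbb{Z}^r$. Set
\begin{equation}\label{product}
A(n):=c(n)M(n-1)\cdots M(1)M(0)w.
\end{equation}
Let $p$ be a prime and let $\chi$ be the characteristic polynomial of $M(p-1)\cdots M(0)$. Then, for all $k,n\geq 0$ and $N\geq 1$, we have
$$
v_p\Big(\big(\chi(\sigma^p)^kA\big)(n)\Big)\geq\frac{k}{2}\qquad\textup{and}\qquad v_p\Big(\det\big(A(i+j)\big)_{0\leq i,j<N}\Big)\geq\sum_{i=0}^{N-1}\left\lfloor\frac{i}{rp}\right\rfloor.
$$
\end{propo}

\subsection{Applications of Theorems \ref{theo main} and \ref{theo Fuchs}}\label{Application}

We begin with order one. Assume that $A$ is not ultimately zero and that $A(n+1)=C(n)A(n)$ for large $n$, where
$$
C(s)=\lambda\frac{(s+a_1)\cdots(s+a_u)}{(s+b_1)\cdots(s+b_v)}\in K(s).
$$
Here $\rho_k=C(s)C(s+1)\cdots C(s+k-1)$. Thus Assertion $(4)$ of Theorem \ref{theo main} says that $\sum_{j\geq 0}\ord_{\gamma-j}C\geq 0$ for every $\gamma$ in $\overline{K}$. Consequently, $A$ is polynomial recursive if and only if
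\begin{equation}\label{hyper}
\#\{i\,:\,a_i\in x+\mathbb{N}\}\geq\#\{j\,:\,b_j\in x+\mathbb{N}\}\qquad\textup{for all }x\in\overline{K}.
\end{equation}

Consider for example a quotient of factorials $\prod_i(e_in)!/\prod_j(f_jn)!$, where the $e_i$ and $f_j$ are positive integers. Its parameters are the fractions $k/e_i$ and $k/f_j$ in $(0,1]$. By \eqref{hyper}, it is polynomial recursive if and only if each $d\geq 1$ divides at least as many $e_i$ as $f_j$. This means that $\prod_i(X^{e_i}-1)/\prod_j(X^{f_j}-1)$ is a polynomial.

The following table gives some examples. We write $C_k$ for the $k$-th Catalan number.
$$
{\renewcommand{\arraystretch}{2.3}
\begin{array}{|c|c|c|}
\hline
\textup{Sequence} & \textup{Polynomial recursive} & \textup{Reason}\\
\hline
\displaystyle{(2n)!/n!} & \textup{yes} & \eqref{hyper}\\\hline
\displaystyle{(3n)!/(2n)!} & \textup{no} & \eqref{hyper}\textup{ with }x=1/2\\\hline
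\displaystyle{n!\,C_n=(2n)!/(n+1)!} & \textup{no} & \eqref{hyper}\textup{ with }x=2\\\hline
\displaystyle{\sum_{k}\binom{n}{2k}C_k}\quad\textup{(Motzkin)} & \textup{no} & \textup{Theorem \ref{theo Fuchs}}\\\hline
\displaystyle{\sum_{k}\binom{n}{k}^2\binom{n+k}{k}^2}\quad\textup{(Ap\'ery)} & \textup{no} & \textup{Theorem \ref{theo Fuchs}}\\\hline
\displaystyle{\sum_{k}n(n-1)\cdots(n-k+1)\,C_k} & \textup{no} & \textup{see below}\\
\hline
\end{array}}
$$

The generating series of the Motzkin and Ap\'ery numbers are diagonals of rational functions. They are not rational, because both sequences are asymptotic to $c\lambda^nn^{-3/2}$ for some positive $c$ and $\lambda$.
\medskip

Let $A$ be the last sequence of the table. It satisfies $A(n+h)\equiv A(n)\bmod h$ for all $n\geq 0$ and $h\geq 1$, so it is purely periodic modulo every integer. It is P-recursive, since
$$
g(z):=\sum_{n\geq 0}A(n)\frac{z^n}{n!}=e^z\sum_{n\geq 0}C_nz^n.
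$$
It therefore meets both necessary conditions of \cite{CMPPS}. Let us check that it is not polynomial recursive.

Write $\partial:=d/dz$, and give the operator $z^a\partial^b$ the weight $b-a$. The coefficient of $z^n/n!$ in $z^a\partial^bg$ is $n(n-1)\cdots(n-a+1)A(n+b-a)$. Hence a sequence is monic if and only if its exponential generating series is annihilated by an operator of the form $\partial^t+(\textup{terms of weight}<t)$. This form is preserved when $\partial$ is replaced by $\partial+1$, and this substitution turns an annihilator of $g$ into an annihilator of $e^{-z}g$. If $A$ were polynomial recursive, then it would be monic by Theorem \ref{theo main}, and so would be $n!\,C_n$. This contradicts the third row of the table.

\subsection{Structure of the article}

Section \ref{section denominators} contains the proofs of Propositions \ref{propo poles} and \ref{propo orders}. In Section \ref{section discrete}, we follow the poles of the $\rho_k$ under the shift to obtain Theorems \ref{theo main} and \ref{theo Fuchs}. Section \ref{section padic} deals with the $p$-adic estimates and Theorem \ref{theo growth}. Theorem \ref{theo CDF} and Corollary \ref{coro modular} are proved in Section \ref{section CDF}.

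\section{Proofs of Propositions \ref{propo poles} and \ref{propo orders}}\label{section denominators}

\subsection{Proof of Proposition \ref{propo poles}}

By Grothendieck's generic freeness lemma \cite[Theorem 14.4]{Eisenbud}, there is a nonzero $D_0$ in $B$ such that $R[1/D_0]$ is a free module over $B_0:=B[1/D_0]$. Fix a basis of this module. The $f_i$ are linearly independent, so there are coordinate forms $\ell_1,\dots,\ell_r:R[1/D_0]\to B_0$ such that
$$
\Delta:=\det\big(\ell_j(f_i)\big)_{1\leq i,j\leq r}\neq 0.
$$

Let $(c_1,\dots,c_r)$ be in $\mathcal{N}$ and set $g:=\sum_ic_if_i$. Clearing the denominators of the $c_i$ and applying $\ell_j$, we obtain
$$
\sum_{i=1}^rc_i\,\ell_j(f_i)=\ell_j(g)\in B_0,\qquad(1\leq j\leq r).
$$
By Cramer's rule, each $\Delta c_i$ is in $B_0$. Write $\Delta=D_1/D_0^k$ with $D_1$ in $B$. Then $D:=D_0D_1$ has the required property.
$\hfill\square$

\subsection{Proof of Proposition \ref{propo orders}}

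Let $\widehat{B}$ be the completion of $B$, let $\widehat{E}$ be its field of fractions, and set $\widehat{R}:=R\otimes_B\widehat{B}$. This is a finitely generated $\widehat{B}$-algebra, hence a Noetherian ring. The $B$-module $R$ is torsion-free, hence flat, so that
$$
\widehat{R}\subset R\otimes_B\widehat{E}\subset(\Frac R)\otimes_E\widehat{E}.
$$
By $(b)$, and since the characteristic is zero, $\Frac R$ is a regular extension of $E$. So the last ring is a domain, and so is $\widehat{R}$. The $f_i$ remain linearly independent over $\widehat{E}$. By $(c)$, the ring $\widehat{R}/\pi\widehat{R}=R/\pi R$ is nonzero. Krull's intersection theorem now gives $\bigcap_{j\geq 0}\pi^j\widehat{R}=0$. Hence the decreasing $\widehat{B}$-modules
$$
N_j:=\Big\{c\in\widehat{B}^r\,:\,\sum_{i=1}^rc_if_i\in\pi^j\widehat{R}\Big\},\qquad(j\geq 0),
$$
have zero intersection.

It follows that $N_e\subset\pi\widehat{B}^r$ for some $e$. This is Chevalley's lemma, and we recall the argument. For each $t\geq 1$, the images of the $N_j$ in the module $(\widehat{B}/\pi^t\widehat{B})^r$ of finite length are ultimately equal to some module $I_t$. The maps $I_{t+1}\to I_t$ are onto. Each $N_j$ is closed, so the inverse limit of the $I_t$ lies in $\bigcap_jN_j=0$. Thus $I_1=0$.

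Let $c$ be a nonzero element of $\mathcal{N}$, and let $-j$ be the least valuation of its entries. If $j\geq e$, then $\pi^jc$ lies in $N_j\subset N_e$ and has an invertible entry, which is impossible. Hence $j<e$, and $\pi^ec$ is in $B^r$.
$\hfill\square$

\section{Proofs of Theorems \ref{theo main} and \ref{theo Fuchs}}\label{section discrete}

\subsection{Transfer matrices}

We keep the notations of Section \ref{section notations}. For $\gamma$ in $\overline{K}$, let $\mathcal{O}_\gamma$ be the ring of the elements of $\overline{K}(s)$ without a pole at $\gamma$. Let $C(s)$ be the companion matrix of the minimal recurrence, so that $\sigma V=CV$. The matrix $P_rC$ has polynomial entries, and $\det C=\pm P_0/P_r$. Hence
\begin{equation}\label{regular}
C\in\mathrm{GL}_r(\mathcal{O}_\gamma)\qquad\textup{for all }\gamma\notin\Sigma.
\end{equation}

Set $T_j(s):=C(s+j-1)\cdots C(s+1)C(s)$, so that $\sigma^jV=T_jV$. The rows of $T_j$ are $\rho_j,\dots,\rho_{j+r-1}$. Applying $\sigma^j$ to $\sigma^kA=\rho_kV$, we get
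\begin{equation}\label{cocycle}
\rho_{k+j}(s)=\rho_k(s+j)\,T_j(s),\qquad(j,k\geq 0).
\end{equation}

\subsection{Proof of Theorem \ref{theo main}}

We saw in the introduction that $(3)$ implies $(2)$. If \eqref{Polyrec} holds, then every $\sigma^kA$ is a polynomial in $u_1,\dots,u_d$, so $(2)$ implies $(1)$.
\medskip

Let us prove that $(1)$ implies $(4)$. Let $R$ be the $K[s]$-subalgebra of $\mathcal{S}$ generated by the image of the algebra given by $(1)$. We apply Proposition \ref{propo poles} with $B=K[s]$, taking for $f_1,\dots,f_r$ the entries of $V$. Every $\rho_k$ lies in $\mathcal{N}$. Therefore one finite subset of $\overline{K}$ contains the poles of all the $\rho_k$.

Suppose that some $\rho_k$ has a pole at an initial element $\alpha$ of $\Sigma$, and let $j\geq 1$. None of $\alpha-j,\dots,\alpha-1$ is in $\Sigma$, so $T_j$ is in $\mathrm{GL}_r(\mathcal{O}_{\alpha-j})$ by \eqref{regular}. The vector $\rho_k(s+j)$ has a pole at $\alpha-j$. By \eqref{cocycle}, so has $\rho_{k+j}$. In characteristic zero the points $\alpha-j$ are distinct, and we obtain infinitely many poles. This contradiction proves $(4)$.
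\medskip

Let us prove that $(4)$ implies $(3)$. We claim that, for every $\gamma$ in $\overline{K}$ and every $k\geq 0$,
\begin{equation}\label{local}
\rho_k\in\mathcal{O}_\gamma\rho_0+\cdots+\mathcal{O}_\gamma\rho_{r+\delta}.
\end{equation}

Assume first that $\gamma+i\notin\Sigma$ for all integers $i\geq\delta+1$. By \eqref{regular}, no vector $\rho_k(s+\delta+1)$ has a pole at $\gamma$. By \eqref{cocycle}, $\rho_{k+\delta+1}$ is then an $\mathcal{O}_\gamma$-linear combination of the rows $\rho_{\delta+1},\dots,\rho_{\delta+r}$ of $T_{\delta+1}$. This gives \eqref{local}. By the definition of $\delta$, this case includes every $\gamma$ in $\Sigma$. Together with $(4)$, it shows that no $\rho_k$ has a pole at an initial element of $\Sigma$.

Assume now that $\gamma+i\in\Sigma$ for some integer $i\geq\delta+1$. Let $\alpha$ be the initial element of $\Sigma$ in $\gamma+\mathbb{Z}$. We have $\gamma+i-\alpha\leq\delta$, so $\alpha=\gamma+j$ with $j\geq 1$. By \eqref{regular}, the matrices $T_0,\dots,T_j$ have no pole at $\gamma$, and neither have $\rho_0,\dots,\rho_j$. For all $k\geq 0$, the vector $\rho_k$ has no pole at $\alpha$, so $\rho_{k+j}$ has no pole at $\gamma$ by \eqref{cocycle}. Thus every $\rho_k$ lies in $\mathcal{O}_\gamma^r=\mathcal{O}_\gamma\rho_0+\cdots+\mathcal{O}_\gamma\rho_{r-1}$, and the claim is proved.

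The rings $\mathcal{O}_\gamma$ are the localizations of $\overline{K}[s]$ at its maximal ideals, and $\overline{K}[s]$ is faithfully flat over $K[s]$. Hence \eqref{local} yields
$$
\rho_{r+\delta+1}=Q_{r+\delta}\,\rho_{r+\delta}+\cdots+Q_0\,\rho_0
$$
for some $Q_i$ in $K[s]$. Multiplying by $V$, we obtain \eqref{Monic} for large $n$, with $t=r+\delta+1$. So $A$ is monic.
$\hfill\square$

\subsection{Proof of Theorem \ref{theo Fuchs}}

We may assume that $A$ is not ultimately zero. The differential equation gives
\begin{equation}\label{rec Fuchs}
\sum_{i=0}^qQ_i(n+q-i)A(n+q-i)=0,\qquad(n\geq 0).
\end{equation}
Thus $q\geq 1$ and $A$ is P-recursive. By Theorem \ref{theo main}, $A$ satisfies \eqref{Monic}. Shifting this relation, we see that all the $\rho_k$ lie in $K[s]\rho_0+\cdots+K[s]\rho_{t-1}$. So there is a nonzero polynomial $D$ such that $D\rho_k$ is in $K[s]^r$ for all $k$.

Let $\mathcal{O}_\infty$ be the ring of the elements of $K(s)$ of degree at most $0$. It is stable under $\sigma$. Dividing \eqref{rec Fuchs} by $Q_0(n+q)$, we obtain
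$$
\sigma^qA\in\mathcal{O}_\infty A+\cdots+\mathcal{O}_\infty\sigma^{q-1}A.
$$
By induction, all the $\rho_k$ lie in $\mathcal{O}_\infty\rho_0+\cdots+\mathcal{O}_\infty\rho_{q-1}$, so the degrees of their entries are bounded from above.

The $D\rho_k$ are therefore vectors of polynomials of bounded degree, and they are linearly dependent over $K$. So are the $\sigma^kA$ in $\mathcal{S}$. Hence $A$ satisfies a linear recurrence with constant coefficients for large $n$. After a shift, it satisfies one for all $n$.
$\hfill\square$

\section{Proofs of Proposition \ref{propo Hankel} and Theorem \ref{theo growth}}\label{section padic}

Proving rationality by comparing the size of Hankel determinants with their $p$-adic valuations is a classical method (see Dwork \cite{Dwork}). It is applied to congruence preserving sequences in \cite{Delaygue}. Here the valuations come from the product of $p$ consecutive matrices of the recurrence. Modulo $p$, this product is the $p$-curvature of the recurrence (see \cite[Chapter 5]{PS}).

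\subsection{Proof of Proposition \ref{propo Hankel}}

Set $T(s):=M(s+p-1)\cdots M(s)$. Let $n\geq 0$ and set $U:=M(n+p-1)\cdots M(n+1)$. Then
$$
T(n)=UM(n)\qquad\textup{and}\qquad T(n+1)=M(n+p)U\equiv M(n)U\mod p.
$$
So $T(n)$ and $T(n+1)$ have the same characteristic polynomial modulo $p$. By induction and the Cayley--Hamilton theorem, we obtain
\begin{equation}\label{CH}
\chi\big(T(n)\big)\equiv 0\mod p,\qquad(n\geq 0).
\end{equation}

For every row $b$ in $\mathbb{Z}[s]^r$, let $A_b$ be the sequence \eqref{product} with $b$ in place of $c$. We have $\sigma^pA_b=A_{\tau b}$, where $\tau$ is the $\mathbb{Z}$-linear map defined by
$$
(\tau b)(s):=b(s+p)T(s).
$$

Fix $n\geq 0$. For $k\geq 0$, let $J_k$ be the $\mathbb{Z}$-span of the polynomials $p^i(s-n)^j$ with $i,j\geq 0$ and $2i+j\geq k$. The $J_k$ are decreasing ideals of $J_0=\mathbb{Z}[s]$, and $J_kJ_1\subset J_{k+1}$. The binomial formula shows that $g(s+p)-g(s)$ is in $J_{k+1}$ for all $g$ in $J_k$. Moreover, $T(s)\equiv T(n)$ modulo $J_1$. Write $\mathcal{J}_k$ for the set of rows with entries in $J_k$. Then $\tau$ preserves each $\mathcal{J}_k$, and
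$$
\tau b\equiv b\,T(n)\mod\mathcal{J}_{k+1},\qquad(b\in\mathcal{J}_k).
$$
Since $p$ is in $J_1$, it follows from \eqref{CH} that, for $b$ in $\mathcal{J}_k$,
$$
\chi(\tau)b\equiv b\,\chi\big(T(n)\big)\equiv 0\mod\mathcal{J}_{k+1}.
$$
Hence $\chi(\tau)^kc$ lies in $\mathcal{J}_k$. The value at $s=n$ of an element of $J_k$ is divisible by $p^{\lceil k/2\rceil}$. This proves the first inequality.
\medskip

The Hankel determinant is the Gram determinant of $1,X,\dots,X^{N-1}$ for the bilinear form on $\mathbb{Z}[X]$ defined by
$$
\langle g,h\rangle:=\big(g(\sigma)h(\sigma)A\big)(0).
$$
Set $k_i:=\lfloor i/(rp)\rfloor$ and $g_i:=X^{i-rpk_i}\chi(X^p)^{k_i}$. The polynomial $g_i$ is monic of degree $i$, so $g_0,\dots,g_{N-1}$ have the same Gram determinant. By the first inequality, we have
$$
v_p\big(\langle g_i,g_j\rangle\big)\geq\frac{k_i+k_j}{2}.
$$
Each term in the expansion of the determinant thus has valuation at least $k_0+\cdots+k_{N-1}$, and the second inequality follows.
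$\hfill\square$

\subsection{Proof of Theorem \ref{theo growth}}

We use the Perron--Kreuser theorem (see \cite[Section 2]{MS}) in the following form. Let $A$ be a complex solution of \eqref{Prec}, with $P_0P_r\neq 0$, which is not ultimately zero. Then
\begin{equation}\label{PK}
0<\limsup_{n\to\infty}\left(\frac{|A(n)|}{n!^{\kappa}}\right)^{1/n}<\infty
\end{equation}
for some $\kappa$ of the form $(\deg P_i-\deg P_j)/(j-i)$, where $0\leq i<j\leq r$ and $P_iP_j\neq 0$.

We apply this to the minimal recurrence of $A$. The upper limit in Theorem \ref{theo growth} equals $\kappa$, and the denominator of $\kappa$ is at most $r$. So it is enough to prove that $\kappa>0$. Suppose that $\kappa\leq 0$. By \eqref{PK}, $A$ then grows at most exponentially.
\medskip

By Theorem \ref{theo main}, the $\mathbb{Q}[s]$-submodule of $\mathcal{S}$ spanned by the $\sigma^kA$ is finitely generated. It is torsion-free of rank $r$, hence free, and $\sigma$ maps it into itself. Let $W$ be a column formed by a basis. Then $\sigma W=MW$ and $A=cW$, where the matrix $M$ and the row $c$ have entries in $\mathbb{Q}[s]$. Once $W$ is represented by sequences, these relations hold for all $n$ beyond some $n_0$. Thus
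$$
A(n+n_0)=c(n+n_0)M(n+n_0-1)\cdots M(n_0)W(n_0),\qquad(n\geq 0).
$$
Let $D\geq 1$ be a common denominator of $W(n_0)$ and of the coefficients of $M$ and $c$. The sequence $A'(n):=D^{n+2}A(n+n_0)$ has the form \eqref{product}, and $|A'(n)|\leq\lambda^{n+1}$ for some $\lambda\geq 1$.

Set $H_N:=\det(A'(i+j))_{0\leq i,j<N}$. On the one hand, $|H_N|\leq N!\,\lambda^{N^2}$. On the other hand, the series $\sum_p(\log p)/p$ diverges, so there is a finite set $\mathcal{P}$ of primes such that
$$
\frac{1}{2r}\sum_{p\in\mathcal{P}}\frac{\log p}{p}>\log\lambda.
$$
If $H_N\neq 0$, then Proposition \ref{propo Hankel} gives
$$
\log|H_N|\geq\sum_{p\in\mathcal{P}}\left(\frac{N(N-1)}{2rp}-N\right)\log p.
$$
These two bounds are incompatible for large $N$. Hence $H_N=0$ for all large $N$, and $A'$ is C-finite by Kronecker's criterion. So is $A$, contrary to the hypothesis. This proves the inequality.
\medskip

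Finally, define $A$ by $A(0)=\cdots=A(r-1)=1$ and $A(n+r)=(n+1)A(n)$. This sequence is monic and $\log A(n)\sim(n\log n)/r$, so it is not C-finite. Its order $r'$ is at most $r$, and the inequality just proved reads $1/r\geq 1/r'$. Thus $r'=r$ and equality holds.
$\hfill\square$

\section{Proofs of Theorem \ref{theo CDF} and Corollary \ref{coro modular}}\label{section CDF}

\subsection{On algebraic power series}

The ring $\mathcal{H}$ is the henselization of the local ring of $K[\mathbf{z}]$ at the origin (see \cite[\S 44]{Nagata} and \cite{Raynaud}). In particular, it is a regular local ring, hence Noetherian and factorial. It is stable under the partial derivations. We need three further properties.

Firstly, by the definition of $\mathcal{H}$, we have
\begin{equation}\label{saturated}
\mathcal{E}\cap K[[\mathbf{z}]]=\mathcal{H}.
\end{equation}

Secondly, $\mathcal{E}$ is algebraically closed in $\Frac K[[\mathbf{z}]]$. Indeed, let $g$ in $\Frac K[[\mathbf{z}]]$ be algebraic over $\mathcal{E}$, hence over $K(\mathbf{z})$. For some nonzero $a$ in $K[\mathbf{z}]$, the element $ag$ is integral over $K[\mathbf{z}]$. Since $K[[\mathbf{z}]]$ is integrally closed, $ag$ is a power series, and so it lies in $\mathcal{H}$.

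Thirdly, every finite subset of $\mathcal{H}$ lies in a finitely generated $K$-subalgebra of $K[[\mathbf{z}]]$ which is stable under the partial derivations. In one variable, this is the known fact that algebraic series are CDF (see \cite{BR}). In general, by the construction of the henselization, such a subset lies in the image of a morphism of $K[\mathbf{z}]$-algebras $S\to K[[\mathbf{z}]]$, where $S$ is \'etale over $K[\mathbf{z}]$. A derivation from $K[\mathbf{z}]$ to an $S$-module extends uniquely to $S$. So each $\partial/\partial z_i$ extends to $S$ and commutes with this morphism, and the image of $S$ is the required algebra.

\subsection{Proof of Theorem \ref{theo CDF}}

We may assume that $f\neq 0$.
\medskip

Assume $(2)$. The entries of the $G_i$ generate a finite extension of $K(\mathbf{z})$, which is stable under the partial derivations. The span of the entries of $Y$ over this extension contains all the derivatives of $f$, so $f$ is D-finite. Let $R_0$ be a finitely generated subalgebra of $K[[\mathbf{z}]]$ which is stable under the partial derivations and contains the entries of the $G_i$. The algebra generated by $R_0$ and the entries of $Y$ is stable too, so $f$ is CDF. This proves $(1)$.
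\medskip

Assume $(1)$. Let $R_0$ be a finitely generated subalgebra of $K[[\mathbf{z}]]$ which contains all the derivatives of $f$, and let $R$ be the $\mathcal{H}$-subalgebra of $K[[\mathbf{z}]]$ generated by $R_0$. Among the derivatives of $f$, choose a basis $f_1,\dots,f_r$ of the $\mathcal{E}$-vector space that they span. Define $\mathcal{N}$ by \eqref{def N} with $B=\mathcal{H}$. By Proposition \ref{propo poles}, we have $\mathcal{N}\subset\mathcal{H}[1/D]^r$ for some nonzero $D$ in $\mathcal{H}$.

Let $\pi$ be a prime factor of $D$. Let $\mathcal{H}_{(\pi)}$ and $R_{(\pi)}$ be the rings obtained from $\mathcal{H}$ and $R$ by inverting the elements of $\mathcal{H}\setminus\pi\mathcal{H}$. We check the conditions of Proposition \ref{propo orders} for this pair. Condition $(a)$ holds because $\mathcal{H}$ is factorial. Condition $(b)$ holds because $\Frac R$ is a subfield of $\Frac K[[\mathbf{z}]]$. If Condition $(c)$ failed, then we would have $\pi g=h$ with $g$ in $R$ and $h$ in $\mathcal{H}\setminus\pi\mathcal{H}$. By \eqref{saturated}, $g$ would lie in $\mathcal{H}$, which is absurd.

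Hence the $\pi$-adic valuations of the entries of the elements of $\mathcal{N}$ are bounded from below. Since $D$ has finitely many prime factors, there is an integer $e$ such that $D^e\mathcal{N}\subset\mathcal{H}^r$. Therefore the $\mathcal{H}$-module $\mathcal{M}$ spanned by all the derivatives of $f$ satisfies
$$
\mathcal{M}\subset D^{-e}(\mathcal{H}f_1+\cdots+\mathcal{H}f_r).
$$
As $\mathcal{H}$ is Noetherian, $\mathcal{M}$ is finitely generated. It is also stable under the partial derivations. Any column $Y$ of generators of $\mathcal{M}$ with first entry $f$ satisfies $(2)$.
\medskip

From now on, we assume that $m=1$ and that $f$ is D-finite. We write $\partial:=d/dz$, and $r$ for the order of $\mathcal{L}_f$.

Assume $(2)$. The module $\mathcal{M}$ lies in the $\mathcal{H}$-span of the entries of $Y$, so it is finitely generated. Hence $f$ is annihilated by a monic operator $\mathcal{L}$ in $\mathcal{H}[\partial]$, of order $t$ say. The solutions of $\mathcal{L}$ in $K[[z]]$ form a space $Z$ of dimension $t$. By minimality, $\mathcal{L}=\mathcal{L}'\mathcal{L}_f$ with $\mathcal{L}'$ in $\mathcal{E}[\partial]$ of order $t-r$. The operator $\mathcal{L}_f$ maps $Z$ into the kernel of $\mathcal{L}'$ in $K((z))$, whose dimension is at most $t-r$. So the kernel of $\mathcal{L}_f$ in $Z$ has dimension at least $r$. This proves $(3)$.

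Assume $(3)$. Let $y_1,\dots,y_r$ be a basis of solutions of $\mathcal{L}_f$ in $K[[z]]$, and let $e$ be the order at $0$ of their Wronskian, which is nonzero. Let $\sum_{i<r}c_{k,i}\partial^i$ be the remainder of the right division of $\partial^k$ by $\mathcal{L}_f$. Then
$$
y^{(k)}=\sum_{i=0}^{r-1}c_{k,i}\,y^{(i)}\qquad\textup{for }y\in\{f,y_1,\dots,y_r\}.
$$
By Cramer's rule, $z^ec_{k,i}$ lies in $K[[z]]$, hence in $\mathcal{H}$ by \eqref{saturated}. So $\mathcal{M}$ lies in $z^{-e}\sum_{i<r}\mathcal{H}f^{(i)}$. It is finitely generated, and $(2)$ follows as before.
$\hfill\square$

\subsection{Proof of Corollary \ref{coro modular}}

We first record a consequence of Theorem \ref{theo CDF}. Let $a$, $b$ and $\lambda$ be complex numbers and set $f(z):={}_2F_1(a,b;1;\lambda z)$. We claim that
\begin{equation}\label{logder}
\textup{if $f$ is CDF, then $f'/f$ is algebraic over $\mathbb{C}(z)$.}
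\end{equation}
Indeed, $\mathcal{L}_f$ divides $\theta^2-\lambda z(\theta+a)(\theta+b)$ on the right. The only power series annihilated by the latter operator are the constant multiples of $f$. By Assertion $(3)$ of Theorem \ref{theo CDF}, $\mathcal{L}_f$ has order one, which proves \eqref{logder}.

Let $F(z):=\sum_{n\geq 0}\binom{2n}{n}^2z^n={}_2F_1(\frac12,\frac12;1;16z)$. Since $\binom{2n}{n}^2\sim 16^n/(\pi n)$, we have
$$
\frac{F'(z)}{F(z)}\sim\frac{-16}{(1-16z)\log(1-16z)}
$$
as $z$ increases to $1/16$. No algebraic function behaves in this way, so $F$ is not CDF.
\medskip

Let us call \emph{admissible} a finitely generated subalgebra of $\mathbb{C}[[q]]$ which is stable under $d/dq$. Two admissible algebras generate an admissible algebra. An admissible algebra remains so if we adjoin $q$, or the inverse of one of its elements with nonzero constant term. Suppose that an admissible algebra $R$ contains a series $z(q)=q+O(q^2)$. Then $\mathbb{C}[[q]]=\mathbb{C}[[z]]$, and $R[1/z'(q)]$ is stable under $d/dz=z'(q)^{-1}d/dq$. So every element of $R$ is CDF as a series in $z$. The modular identities used below can be found in \cite[Section 5]{Zagier}.

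Suppose that $\vartheta(q):=\sum_{n\in\mathbb{Z}}q^{n^2}$ is CDF. Then so is $\vartheta(-q)$, and some admissible algebra contains both $\vartheta$ and
$$
z(q):=\frac{1}{16}\left(1-\frac{\vartheta(-q)^4}{\vartheta(q)^4}\right)=q-8q^2+\cdots.
$$
Jacobi's identity $\vartheta(q)^2=F\big(z(q)\big)$ then shows that $F$ is CDF, which is false.
\medskip

Suppose that $P(q):=\prod_{n\geq 1}(1-q^n)^{-1}$ is CDF. The Eisenstein series satisfy
$$
E_2=1-24q\frac{P'}{P},\qquad E_4=E_2^2-12qE_2'\qquad\textup{and}\qquad E_6=E_2E_4-3qE_4'.
$$
So some admissible algebra contains $E_2$, $E_4$, $E_6$ and $1/E_4$. It also contains
$$
z(q):=\frac{E_4^3-E_6^2}{1728E_4^3}=q+O(q^2),
$$
and it remains admissible if we adjoin $E_4^{1/4}$. By the identity of Fricke and Klein, we have
$$
E_4^{1/4}=G\big(z(q)\big),\qquad\textup{where}\quad G(z):={}_2F_1\left(\frac{1}{12},\frac{5}{12};1;1728z\right).
$$
Hence $G$ is CDF, and $G'/G$ is algebraic by \eqref{logder}. But $qz'(q)/z(q)=E_6/E_4$, so that
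$$
z\,\frac{G'(z)}{G(z)}=\frac{1}{12}\left(\frac{E_2E_4}{E_6}-1\right).
$$
Thus $E_2$ is algebraic over $\mathbb{C}(E_4,E_6)$. This contradicts the algebraic independence of $E_2$, $E_4$ and $E_6$ (see \cite{Mahler}), and Corollary \ref{coro modular} is proved.
$\hfill\square$

\end{document}
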